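\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{dsfont}
\usepackage{hyperref}

\newcommand{\giv}{{\,|\,}}
\newcommand{\ind}{\mathds{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hf}{\tfrac{1}{2}}
\newcommand{\tPi}{\widetilde{\Pi}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{openpb}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Bounds on the cost of imitating Bayesian agreement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that two agents who know their common prior only by sampling need exponentially many
samples, as a function of the required precision, to imitate any conversation that brings two Bayesians
to approximate agreement. This answers Aaronson's question of whether polynomially many samples suffice.
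We also improve his upper bound.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Let $(S,T)$ be a pair of random binary strings of length $n$ with distribution $P$, and let $Z=f(S,T)$ for a
function $f$ with values in $[0,1]$, such as the indicator of an event. Call $(P,f)$ an \emph{instance}.
We regard $S$ and $T$ as the private signals of two agents, Alice and Bob, with common prior $P$.
In a \emph{protocol} the agents take turns to send a fixed number of messages from a finite alphabet.
Each message is determined by the sender's signal, the sender's private coins, and the earlier messages.
If $\Pi$ is the transcript of the messages sent so far, the agents hold the \emph{opinions}
\begin{equation}
\label{XY}
X=E(Z\giv S,\Pi)\qquad\mbox{and}\qquad Y=E(Z\giv T,\Pi).
\end{equation}
These form a \emph{coherent} pair in the sense of \cite{DDM,BP}. As in \cite{Aar}, the protocol
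\emph{reaches $(\eps,\delta)$-agreement} if
\begin{equation}
\label{agree}
P(|X-Y|>\eps)\le\delta
\end{equation}
after some number of messages, which may depend on the instance. Aaronson \cite{Aar} proved that
$O(1/(\delta\eps^2))$ bits always suffice for this, however large $n$ is. That is a quantitative form of the
agreement theorems of \cite{Aum,GP}.

The opinions \eqref{XY} are averages over as many as $2^n$ possibilities, so a short conversation need not be
easy to conduct. For this reason Aaronson also considered agents who learn about the instance only by
\emph{calls} to subroutines which
\begin{itemize}
\item given $s$, return a fresh sample from $P(\,\cdot\giv S=s)$, and given $t$, one from $P(\,\cdot\giv T=t)$;
\item given $(s,t)$, return $f(s,t)$.
\end{itemize}
Either agent may make any of these calls. An argument of probability zero produces an error symbol.
A \emph{simulator} is a pair of randomized algorithms, the same for all instances, which receive $S$ and $T$
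respectively, make calls, and exchange messages to produce a transcript $\tPi$. The number of messages and
the finite alphabet are arbitrary, but may not depend on the instance or on $n$. The aim is to pass for Bayesians
before a referee who knows the instance and both signals. Write $\|\cdot\|$ for total variation distance.
Let $Q(\eps,\delta,\zeta)$ be the least $Q$ for which some simulator, making at most $Q$ calls in all, has the following
property: for every instance there is a protocol which reaches $(\eps,\delta)$-agreement, and whose complete
transcript $\Pi$ satisfies
\begin{equation}
\label{imitate}
\|\mathrm{law}(S,T,\Pi)-\mathrm{law}(S,T,\tPi)\|\le\zeta .
\end{equation}
Aaronson showed that $Q(\eps,\delta,\zeta)$ is finite. He comments on his bound in \cite[\S 1.1]{Aar}:
\begin{quote}
The dependence, alas, is exponential in $1/(\delta^3\eps^6)$, so our simulation procedure is still not practical.
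However, we expect that both the procedure and its analysis can be considerably improved.
\end{quote}
Among his closing problems, he asks whether the number of calls can be reduced to something like
$C^{1/(\delta\eps^2)}$, or even to a polynomial in $1/\delta$ and $1/\eps$, or whether there is a lower bound which
forbids this.

\begin{theorem}
\label{thm:main}
For all $\eps,\delta,\zeta\in(0,1)$,
\begin{equation}
\label{upper}
Q(\eps,\delta,\zeta)\le\zeta^{-1}(K+1)^{2K}\qquad\mbox{where } K:=\lceil 2/(\delta\eps^2)\rceil .
\end{equation}
There is an absolute constant $c>0$ such that, for $\zeta\le 10^{-3}$,
\begin{align}
\label{lowexp} Q(\eps,\delta,\zeta)&\ge\exp\big(c/(\eps+\delta)\big) &&\mbox{if } \eps+\delta\le c,\\
\label{lowfix} Q(\eps,\delta,\zeta)&\ge\exp\big(c\log^2(1/\eps)\big) &&\mbox{if } \eps\le c \mbox{ and } \delta\le\tfrac14 .
\end{align}
\end{theorem}

The main assertion is \eqref{lowexp}. It shows that there is no polynomial simulation, and that exponential
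cost cannot be avoided by a change of protocol. According to \eqref{lowfix}, a polynomial in $1/\eps$ is not enough
even if the agents may disagree a quarter of the time. We know of no earlier superpolynomial lower bound on $Q$.
Note that the protocol being imitated may be tailored to the instance, and that the simulator is charged
nothing for messages or for computation. Both lower bounds are proved with $f$ an indicator function, and with
one more subroutine allowed, which samples from $P$ itself.

The upper bound \eqref{upper} reduces Aaronson's exponent from $1/(\delta^3\eps^6)$ to his proposed $1/(\delta\eps^2)$,
apart from a logarithmic factor which we have not been able to remove. For $\delta=\eps$ small and
$\zeta=10^{-3}$, the theorem gives
\begin{equation}
\label{gap}
c'\eps^{-1}\le\log Q\le C\eps^{-3}\log(1/\eps)
\end{equation}
for positive constants $c'$ and $C$. The right power of $\eps$ remains open.

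Section \ref{sec:back} recalls the idea from Burdzy and Pitman \cite{BP} on which \eqref{lowexp} rests, and discusses
other related work. Section \ref{sec:proof} proves the theorem. The lower bounds are obtained there from two small
examples, by means of a proposition whose proof occupies Section \ref{sec:hidden}. Some remaining questions are
listed in Section \ref{sec:open}.

\section{Background}
\label{sec:back}

The limits on coherent opinions in \cite{BP} come from evaluating one expectation from the points of view of both
agents. In our setting, for all bounded $g$,
\begin{equation}
\label{coh}
E[Z\,g(S,\Pi)]=E[X\,g(S,\Pi)]\qquad\mbox{and}\qquad E[Z\,g(T,\Pi)]=E[Y\,g(T,\Pi)],
\end{equation}
as in \cite[Proposition 4.1]{BP}. Subtraction gives:

\begin{lemma}
\label{lem:two}
If an event $G$ is determined by $(S,\Pi)$, and an event $H$ by $(T,\Pi)$, then
\begin{equation}
\label{two}
E[(X-\hf)\ind_G]-E[(Y-\hf)\ind_H]=E[(Z-\hf)(\ind_G-\ind_H)].
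\end{equation}
\end{lemma}

The case $G=H$ is the argument of \cite[Proposition 2.1]{BP}, and also that of Aumann's theorem \cite{Aum}.
In general the two evaluations can differ only through the symmetric difference $G\triangle H$. This principle is
used in \cite[Lemma 3.2]{BP} to bound disagreement from above. We use it to bound disagreement from below.
We construct events for which the contribution of $G\triangle H$ has a definite sign, whatever the agents have said.
They can shift the resulting disagreement from one signal to another, but to remove it they must reveal
something that is very expensive to find out.

The sign survives because of the familiar product form of a conversation \cite{KN}. For each protocol and each
transcript $\pi$ there are functions $u_\pi$ and $v_\pi$, with values in $[0,1]$, such that
\begin{equation}
\label{rect}
P(\Pi=\pi\giv S=s,T=t)=u_\pi(s)\,v_\pi(t).
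\end{equation}
Here $u_\pi(s)$ is the chance that Alice, holding $s$, sends her messages in $\pi$ when she is fed those of Bob,
and $v_\pi(t)$ is the corresponding chance for Bob.

The closest earlier work is \cite{Aar}, which builds on Hanson's study \cite{Han} of agents who try to be Bayesian.
Nayebi \cite{Nay} extends Aaronson's simulation to many agents and tasks, again with $\eps^{-6}$ in the exponent.
His lower bounds for agreement protocols concern the number of bits sent. Collina, Goel, Gupta and Roth \cite{CGGR}
obtain efficient agreement in a different model, where calibrated forecasters meet repeatedly and observe the
outcomes. The algorithms of \cite{BEHR} design short and useful protocols in time polynomial in the size of an
explicitly listed instance. The hardness theorem of \cite{HJMR} is for a specified exchange of opinions in a large network.

Several of our tools are borrowed. The squared error argument in Lemma \ref{lem:binom} is Aaronson's, as is the idea of
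making messages noisy so that they can be simulated. Nested conditional sampling is a known way to model agents who
reason about each other \cite{SG}. Chains of overlapping information sets appear in \cite{GP,Rub}. The passage from a
sparse random graph to a problem of guessing hidden labels on a tree, with decoy steps to mislead the explorer, follows
the pattern of the lower bound for local matching algorithms in \cite{BRR}. Our analysis of the trees uses the
percolation representation of a broadcast process, for which see \cite{EKPS}.

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

We begin with the upper bound, which comes from a protocol that can be simulated with no error at all.
In the \emph{binomial protocol} there are $K$ messages. At step $k$ the speaker, whose current opinion is $V_k$, sends
a binomial$(K,V_k)$ random variable $M_k$. Write $\Pi_k:=(M_1,\dots,M_k)$.

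\begin{lemma}
\label{lem:binom}
For $K\ge 2/(\delta\eps^2)$ the binomial protocol reaches $(\eps,\delta)$-agreement.
\end{lemma}
\begin{proof}
After step $k$ the speaker's opinion is still $V_k$, and the listener's is $V_{k+1}$. Let $R_k:=M_k/K$.
Given $(S,T,\Pi_{k-1})$, the variable $R_k-V_k$ has mean $0$ and variance at most $1/(4K)$. Since the listener knows $R_k$,
\eqref{coh} gives
\[
E(Z-V_{k+1})^2+E(V_{k+1}-R_k)^2=E(Z-R_k)^2\le E(Z-V_k)^2+\frac1{4K}.
\]
Sum over $1\le k\le K$ and use $E(Z-V_1)^2\le\frac14$ to get $\sum_k E(V_{k+1}-R_k)^2\le\hf$. Hence
$\sum_k E(V_{k+1}-V_k)^2\le 2\cdot\hf+2\cdot\frac14<2$. Some term of the last sum is at most $\delta\eps^2$, and then
\eqref{agree} holds by Markov's inequality.
\end{proof}

\begin{lemma}
\label{lem:exact}
For $K\ge2$ the binomial protocol can be carried out exactly, with an expected total of at most $\hf(K+1)^{2K}$ calls.
\end{lemma}
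\begin{proof}
We define procedures $\mathrm{Draw}_k$ recursively. The input is the signal of one agent together with a value of $\Pi_k$,
jointly of positive probability. The output is an exact conditional sample of the other agent's signal.
For $k=0$ this is a single call. Given $\mathrm{Draw}_{k-1}$, message $k$ can be generated for any possible signal of its sender:
draw the other signal, evaluate $f$, toss a coin with that chance of heads, and count the heads in $K$ independent repetitions.

Suppose that message $k$ is Bob's, the other case being symmetric. For a signal of Bob, $\mathrm{Draw}_k$ is just
$\mathrm{Draw}_{k-1}$. For a signal $s$ of Alice, repeat the following trial. Draw a candidate $t$ by $\mathrm{Draw}_{k-1}$,
generate message $k$ as Bob would if he held $t$, and accept $t$ if the result equals the given value of $M_k$.
By Bayes' rule, the first accepted candidate has the required law.

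Let $C_k$ be the expected cost of $\mathrm{Draw}_k$ when its input is an agent's true signal and the true $\Pi_k$,
maximized over the two agents. So $C_0=1$. Let $\tau(s,\pi)$ be the expected cost of one trial when $S=s$ and $\Pi_{k-1}=\pi$.
When the input is the true one, the candidate and $\Pi_{k-1}$ have the same joint law as $T$ and $\Pi_{k-1}$. Therefore
\[
E\,\tau(S,\Pi_{k-1})\le C_{k-1}+K(C_{k-1}+1).
\]
By Wald's identity, if also $M_k=j$ then the expected cost of all the trials is
\[
\frac{\tau(s,\pi)}{P(M_k=j\giv S=s,\Pi_{k-1}=\pi)} .
\]
The denominator cancels when we average over the at most $K+1$ values of $j$. It follows that
$C_k+1\le(K+1)^2(C_{k-1}+1)$. The expected cost of the whole conversation is thus at most
\[
\sum_{k=1}^K K(C_{k-1}+1)\le 2K\sum_{k=1}^K(K+1)^{2k-2}\le\frac{2}{K+2}\,(K+1)^{2K}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{upper}]
Use Lemma \ref{lem:exact}, but allow each agent at most $\hf\zeta^{-1}(K+1)^{2K}$ calls. An agent who runs out sends zeros from then on.
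By Markov's inequality this happens with probability at most $\zeta$. So \eqref{imitate} holds for the protocol of Lemma \ref{lem:binom}.
\end{proof}

For the lower bounds, each signal will carry a label. A Bayesian knows the label of her signal, but the simulator has to
infer it from samples. A \emph{template} is a law $\nu$ for a triple $(I,J,Z)$, where Alice's label $I$ and Bob's label $J$
range over two sets of the same finite size $m$, and $Z\in\{0,1\}$. We require that $I$ and $J$ are each uniformly distributed, and that
\begin{equation}
\label{half}
\nu\ge\hf\nu_0,\qquad\mbox{where $\nu_0$ is the uniform law on all $2m^2$ triples.}
\end{equation}
Protocols, opinions and agreement are defined for a template as before, with $I$ and $J$ as the signals, and
\eqref{coh}--\eqref{rect} still hold. Write $P_0$ and $E_0$ for probability and expectation when the same protocol is run with
$(I,J,Z)$ drawn from $\nu_0$.

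An \emph{exploration} of a template grows a tree. It starts from a root which belongs to one of the two agents and has a uniform
random label. At each step the explorer selects a vertex, and a child belonging to the other agent is attached to it.
The child's label, and a \emph{value} in $\{0,1\}$ for the new edge, are drawn from $\nu$ conditioned on the parent's label.
The explorer sees no labels. Her \emph{view} consists of her own coins and the values, and each selection is a function of her view so far.
A function $W$ of the root label is \emph{$Q$-hidden} if, for every exploration with at most $Q$ steps, the joint law of
$W$ and the view is within distance $1/100$ of a product measure whose first factor is the law of $W$.

\begin{proposition}
\label{prp:transfer}
Suppose that $\zeta\le10^{-3}$ and $Q(\eps,\delta,\zeta)\le Q$. Then for every template and every $\delta'>\delta$ there is a protocol on the
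template whose final opinions satisfy $P(|X-Y|>2\eps)\le\delta'$, and such that
\begin{equation}
\label{silent}
E_0\big\|P_0(W\in\cdot\giv\Pi)-P_0(W\in\cdot\,)\big\|\le\tfrac1{32}
\end{equation}
for every $Q$-hidden function $W$ of $I$ or of $J$.
\end{proposition}

This is proved in Section \ref{sec:hidden}. It remains to find templates in which agreement forces the agents to reveal something hidden.

\begin{example}[The ladder]
\label{ex:ladder}
Let $m$ be even. Place the labels $1,\dots,2m$ around a cycle, identifying $0$ with $2m$. The odd labels are Alice's and the
even ones are Bob's. Let $\nu=\hf\nu_0+\hf\nu_1$, where under $\nu_1$ the pair $\{I,J\}=\{k,k+1\}$ is a uniformly chosen pair of
neighbors, and
\begin{itemize}
\item $Z=\ind(I>J)$ if $1\le k<m$;
\item $Z$ is a fair coin otherwise.
\end{itemize}
Call the labels $m+1,\dots,2m$ \emph{neutral}. An agent with a neutral label holds the opinion $\hf$ after any conversation.
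\end{example}

Before any message is sent, only the labels $1$ and $m$ give opinions other than $\hf$, so $E|X-Y|$ is of order $1/m$.
The next lemma shows that a conversation which reveals little about the labels cannot improve on that order.

\begin{lemma}
\label{lem:ladder}
If a protocol on the ladder satisfies \eqref{silent} for $W=I$ and for $W=J$, then
\[
E|X-Y|\ge\frac1{576\,m}.
\]
\end{lemma}
\begin{proof}
Fix a transcript $\pi$ of positive probability. Put $w_k:=mP_0(I=k\giv\Pi=\pi)$ for odd $k$, and $w_k:=mP_0(J=k\giv\Pi=\pi)$ for even $k$.
By \eqref{rect},
\[
P(I=i,J=j,Z=z,\Pi=\pi)=P_0(\Pi=\pi)\,\mu(i,j,z),\qquad \mu(i,j,z):=w_iw_j\,\nu(i,j,z).
\]
So $E|X-Y|=\sum_\pi P_0(\Pi=\pi)D_\pi$, where $D_\pi:=\int|X-Y|\,d\mu$. By \eqref{silent}, the $P_0$-mean of $\sum_k|w_k-1|$
is at most $m/8$. Hence
\begin{equation}
\label{flat}
\sum_{k=1}^{2m}|w_k-1|\le\frac m4
\end{equation}
with $P_0$-probability at least $\hf$, and it suffices to show that \eqref{flat} implies $D_\pi\ge1/(288m)$.

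Let $q_k$ be the opinion of an agent with label $k$ after $\pi$, taken to be $\hf$ if $w_k=0$. Set
\[
e_k:=|q_k-\hf|,\qquad F_k:=w_kw_{k+1},\qquad B:=\sum_k w_ke_k+2\sum_kF_k|e_k-e_{k+1}|,
\]
with sums around the cycle. The part of $\mu$ which comes from $\nu_0$ gives mass $w_iw_j/(2m^2)$ to the pair $(i,j)$.
The part from $\nu_1$ gives mass $F_k/(4m)$ to the pair $\{k,k+1\}$. By \eqref{flat}, the neutral labels of each agent have total weight at least $m/4$.
Keeping from the first part just the pairs with exactly one neutral label, we get
\begin{equation}
\label{DB}
D_\pi\ge\frac1{8m}\sum_kw_ke_k+\frac1{4m}\sum_kF_k|e_k-e_{k+1}|=\frac B{8m}.
\end{equation}

There is a $k$ with $1\le k<m$ and $F_k\ge\frac14$. Otherwise each of the pairs $\{1,2\},\dots,\{m-1,m\}$ would contain a label of weight
less than $\hf$, contrary to \eqref{flat}. Take the least such $k$, and apply Lemma \ref{lem:two} with
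\[
G=(1\le I\le k,\ \Pi=\pi)\qquad\mbox{and}\qquad H=(1\le J\le k,\ \Pi=\pi).
\]
Fair coins contribute nothing to the right side of \eqref{two}. The only other contribution is from the pair $\{k,k+1\}$ under $\nu_1$,
where $(Z-\hf)(\ind_G-\ind_H)=-\hf$ whichever agent owns $k$. Since label $l$ has $\mu$-mass $(2w_l+F_{l-1}+F_l)/(4m)$, we obtain
\[
\hf F_k\le\sum_{l=1}^k(2w_l+F_{l-1}+F_l)\,e_l .
\]
As $e_0=0$, this can be written
\begin{equation}
\label{flow}
F_k(\hf-e_k)\le2\sum_{l=1}^kw_le_l+F_0|e_0-e_1|+\sum_{l=1}^{k-1}F_l(e_l+e_{l+1}).
\end{equation}
For $1\le l<k$ we have $F_l<\frac14$, so $w_l\wedge w_{l+1}<\hf$ and $2F_l\le w_l\vee w_{l+1}$. Therefore
\[
F_l(e_l+e_{l+1})=F_l|e_l-e_{l+1}|+2F_l(e_l\wedge e_{l+1})\le F_l|e_l-e_{l+1}|+w_le_l+w_{l+1}e_{l+1},
\]
and the right side of \eqref{flow} is at most $4B$. On the other hand $F_k\ge\frac14$ implies $w_k\vee w_{k+1}\ge\hf$, so
\[
e_k\le|e_k-e_{k+1}|+e_k\wedge e_{k+1}\le4F_k|e_k-e_{k+1}|+2(w_ke_k+w_{k+1}e_{k+1})\le2B .
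\]
Thus either $B>\frac14$, or $\frac14(\hf-2B)\le4B$. In both cases $B\ge1/36$, and \eqref{DB} completes the proof.
\end{proof}

\begin{lemma}
\label{lem:ladderhid}
Let $m=400r$ for a positive integer $r$. In the ladder, both $I$ and $J$ are $Q$-hidden for $Q\le(3/2)^r/200$.
\end{lemma}
\begin{proof}
A step of an exploration is equally likely to be \emph{fresh}, meaning that it is drawn from $\nu_0$, or \emph{local}, meaning that it is drawn from $\nu_1$.
Unless the parent's label is $1$ or $m$, a local step shows a fair coin as its value. Indeed, from a label strictly between $1$ and $m$ the two
directions are equally likely and give opposite values.

Declare the root, or a vertex made by a fresh step, to be \emph{deep} if its label is at distance at least $r$ on the cycle from both $1$ and $m$.
For either agent this has a probability $p\ge1-2r/m=1-1/200$. Declare a vertex made by a local step to be deep if and only if its parent is.
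Now modify the process: whenever a local step is taken from a deep vertex with label $1$ or $m$, replace its value by an independent fair coin.

In the modified process, give the explorer's view the following additions: which vertices are deep, and the labels of those which are not.
Call the result $V$. Given the entire past, including all labels, a step from a deep vertex
\begin{itemize}
\item is local with probability $\hf$;
\item is fresh with a deep child with probability $p/2$;
\item is otherwise fresh, with a child whose label is uniform among the remaining labels;
\end{itemize}
and its value is a fair coin independent of these outcomes. The law of a step from any other vertex depends only on a label recorded in $V$.
None of these transition probabilities involves the label of a deep vertex, or whether an earlier step between deep vertices was local.
This has two consequences. First, given that the root is deep, its label is independent of $V$. So the joint law of the root label and $V$ is
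within $1/200$ of a product measure with uniform first factor. Second, given $V$, the steps between deep vertices are local
independently, each with probability $1/(1+p)\le2/3$.

The original and modified processes coincide as long as no deep vertex has label $1$ or $m$. Such a vertex must end a line of descent made of
$r$ consecutive local steps between deep vertices. The tree is determined by $V$ and has at most $Q$ lines of descent of length $r$.
So the two processes differ with probability at most $Q(2/3)^r\le1/200$.
\end{proof}

\begin{proof}[Proof of \eqref{lowexp}]
Let $\eps+\delta\le10^{-6}$, $r:=\lfloor10^{-6}/(\eps+\delta)\rfloor$ and $m:=400r$. Suppose that $Q(\eps,\delta,\zeta)\le(3/2)^r/200$.
Apply Proposition \ref{prp:transfer} to the ladder with $\delta'=2\delta$. By Lemmas \ref{lem:ladderhid} and \ref{lem:ladder},
\[
\frac1{230400\,r}\le E|X-Y|\le2(\eps+\delta)\le\frac1{500000\,r},
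\]
which is absurd. So $Q(\eps,\delta,\zeta)>(3/2)^r/200$, and this gives \eqref{lowexp} for small enough $c$.
\end{proof}

The ladder says nothing about large $\delta$, since its agents agree with probability $1-O(1/m)$ at the outset. For \eqref{lowfix} we
use a template in which the disagreement is smaller but more probable.

\begin{example}[The chain of signs]
\label{ex:signs}
Let $h\ge2$ be even, let $\xi_1,\dots,\xi_h$ be independent uniform signs, and let $\xi_0:=1$. Put
$I:=(\xi_1,\xi_3,\dots,\xi_{h-1})$ and $J:=(\xi_2,\xi_4,\dots,\xi_h)$. Independently choose a \emph{kind}, equal to $k$ with probability
$p_k:=8^{-h-k}$ for $1\le k\le h$, and equal to $0$ otherwise. For kind $k\ge1$ let $Z:=(1+\xi_{k-1}\xi_k)/2$. For kind $0$ let $Z$ be a fair coin.
Kind $0$ has probability more than $\hf$, so \eqref{half} holds. Here $I$ and $J$ are independent, so $(I,J,\Pi)$ has the same law under $P$ and $P_0$.
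\end{example}

\begin{lemma}
\label{lem:signs}
In the chain of signs, if $P(|X-Y|\le p_h/12\giv\Pi=\pi)\ge\frac23$, then $|E(\xi_h\giv\Pi=\pi)|\ge\frac13$.
\end{lemma}
\begin{proof}
Work conditionally on $\Pi=\pi$. By \eqref{rect}, $I$ and $J$ remain independent. Let $b_k$ be the mean of $\xi_k$, and let
$a_k:=p_kb_{k-1}+p_{k+1}b_{k+1}$, omitting the second term if $k=h$. Then
\[
X=\hf+\hf\sum_{k\ \mathrm{odd}}a_k\xi_k\qquad\mbox{and}\qquad Y=\hf+\hf p_1b_1+\hf\sum_{k\ge2\ \mathrm{even}}a_k\xi_k .
\]
By independence there is a number $y$ such that $|X-y|\le p_h/12$ with probability at least $\frac23$, and likewise for $Y$.
So each agent has a set of labels, of probability at least $\frac23$, on which that agent's opinion varies by at most $p_h/6$.

We show by induction on $k$ that $\xi_k$ is constant on its owner's set, whence $|b_k|\ge\frac13$. Suppose this holds for all smaller positive indices,
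and recall that $b_0=1$. Two labels in the set which differed in $\xi_k$ would agree in all earlier signs. So their opinions would differ by at least
\[
|a_k|-|a_{k+2}|-|a_{k+4}|-\cdots\ \ge\ p_k|b_{k-1}|-\sum_{l>k}p_l\ \ge\ \frac{p_k}3-\frac{p_k}7\ >\ \frac{p_h}6 .
\]
This is impossible, and the induction is complete.
\end{proof}

\begin{lemma}
\label{lem:signshid}
In the chain of signs, $\xi_h$ is $Q$-hidden for $Q\le8^{h^2}/100$.
\end{lemma}
\begin{proof}
Run an exploration from a root belonging to Bob, recording the kind of each edge. Let each of Bob's vertices also carry the constant sign of index $0$.
An edge of kind $k\ge1$ \emph{links} the sign of index $k-1$ at one of its ends to the sign of index $k$ at the other.
Let $\mathcal C$ be the set of signs joined by a path of links to the root's sign of index $h$, including that sign itself. Let $L$ be the event that $\mathcal C$
contains a sign of index $0$.

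Off $L$, reverse all the signs in $\mathcal C$ and leave the kinds and values alone. This preserves every linked product, so it maps each possible history to
one with the same probability and the same view. It is an involution, and it reverses the root's $\xi_h$. So the joint law of $\xi_h$ and the
view is within $P(L)$ of the product of its marginals.

Each edge carries at most one link, and each link changes the index by one. So on $L$ there is a path of $h$ edges descending from the root, all of nonzero kind.
Condition on the view and on all the labels. The tree is then fixed and has at most $Q$ vertices at depth $h$. The kinds are conditionally independent, because the
explorer's selections depend only on her view. Each is nonzero with conditional probability at most $4\sum_kp_k<8^{-h}$, since kind $0$
together with a given value has probability at least $\frac14$ whatever the labels. Thus $P(L)\le Q\,8^{-h^2}$.
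\end{proof}

\begin{proof}[Proof of \eqref{lowfix}]
For small $\eps$, let $h$ be the largest even integer with $2\eps\le8^{-2h}/12$. Suppose that $Q(\eps,\delta,\zeta)\le8^{h^2}/100$.
Apply Proposition \ref{prp:transfer} to the chain of signs with $\delta'=4/15>\frac14$. By Markov's inequality, the hypothesis of Lemma \ref{lem:signs} fails
for a set of transcripts of probability at most $3\delta'=4/5$. For $W=\xi_h$ the left side of \eqref{silent} is therefore
\[
\hf E\,|E(\xi_h\giv\Pi)|\ge\tfrac12\cdot\tfrac15\cdot\tfrac13>\tfrac1{32}.
\]
This contradicts \eqref{silent}, as $\xi_h$ is hidden by Lemma \ref{lem:signshid}. So $Q(\eps,\delta,\zeta)>8^{h^2}/100$, and \eqref{lowfix} follows because
$h$ is of order $\log(1/\eps)$.
\end{proof}

\section{Instances with hidden labels}
\label{sec:hidden}

We now turn a template $\nu$ into an instance. Signals will be the vertices of a large bipartite graph. The graph is sparse enough that a
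bounded number of calls uncovers only a forest, and dense enough that a bounded number of messages acts only through the labels.

In the following lemma there are $N$ vertices for each label. For a function $u$ on one agent's vertices, $\bar u(i)$ denotes its average over those with label $i$.

\begin{lemma}
\label{lem:graph}
There are bipartite graphs between Alice's and Bob's vertices, with a value in $\{0,1\}$ on each edge, for which the following hold uniformly as $N\to\infty$.
\begin{itemize}
\item[(i)] Each vertex with label $i$ has $(1+o(1))\,\nu(i,j,z)\sqrt N$ edges of value $z$ to vertices with label $j$. The same holds for the edges from a vertex with label $j$ to those with label $i$.
\item[(ii)] Any two distinct vertices have at most $N^{1/4}$ common neighbors.
\item[(iii)] If $(S,T)$ is a uniform random edge and $Z$ is its value, then for $z\in\{0,1\}$ and all functions $u,v$ with values in $[-1,1]$,
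\begin{equation}
\label{mix}
E[u(S)v(T)\ind(Z=z)]=\sum_{i,j}\nu(i,j,z)\,\bar u(i)\,\bar v(j)+o(1).
\end{equation}
\end{itemize}
\end{lemma}
\begin{proof}
Independently for each pair of vertices with labels $i$ and $j$, put an edge of value $z$ with probability $\nu(i,j,z)/\sqrt N$ for $z=0,1$, and otherwise no edge.
All $\nu(i,j,z)$ are positive by \eqref{half}, and the expected number of common neighbors of two vertices is at most $m$. So (i) and (ii) hold with probability
tending to $1$, by Chernoff's bound and a union bound.

Let $u$ and $v$ be indicators of sets of vertices. The number of edges of value $z$ between the two sets is a sum of independent indicators with mean
$N^{3/2}\sum_{i,j}\nu(i,j,z)\bar u(i)\bar v(j)\le N^{3/2}$. By Bernstein's inequality it differs from its mean by more than $N^{11/8}$ with probability at most
$2\exp(-N^{5/4}/3)$. There are only $4^{mN}$ pairs of sets. So with probability tending to $1$ there are $(1+o(1))N^{3/2}$ edges, and \eqref{mix} holds for all
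indicators. It extends by bilinearity to functions with values in $[-1,1]$, with the error multiplied by at most $4$.
\end{proof}

Give the vertices distinct \emph{names} in $\{0,1\}^N$. This defines an instance with $n=N$, in which $P$ is uniform on the edges and $f$ is the value.
The \emph{type} of an edge is the triple $(I,J,Z)$ formed by its two labels and its value.

Fix a simulator which makes at most $Q$ calls, allowing also calls that sample from $P$. An \emph{ideal run of type $(i,j,z)$} is defined by answering its calls from a
growing forest, as follows. The forest begins as a single edge of that type, whose ends are the two signals. Every vertex receives an independent uniform name when it is created.
A sampling call at a vertex of the forest attaches a child, as in an exploration. A call for a sample from $P$ adds an isolated edge with type drawn from $\nu$.
An evaluation at an edge of the forest returns its value. Every other call returns an error. Coincidences among names, which have probability $O(2^{-N})$, are resolved in any fixed way.

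\begin{lemma}
\label{lem:ideal}
The names can be chosen so that, for every type, the law of $\tPi$ given that $(S,T)$ has that type is within $o(1)$ of the law of the transcript of an ideal run of that type.
\end{lemma}
\begin{proof}
Fix the graph, and choose distinct names uniformly at random, revealing them only as needed. We couple a real run with an ideal run, one call at a time.
The number of vertices met is bounded independently of $N$. By (i), the label and value obtained by sampling a neighbor of a given vertex have the ideal law up to $o(1)$.
By (i) and (ii), with probability $1-O(N^{-1/4})$ that neighbor is new and is adjacent to no vertex met earlier except its parent.
By (i), an edge sampled from $P$ has type distributed as $\nu$ up to $o(1)$, and with probability $1-o(1)$ its ends are neither equal nor adjacent to any vertex met earlier.
The name of a new vertex is uniform up to $o(1)$. A string not previously seen is a name with probability $O(N2^{-N})$.
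So the two runs coincide with probability $1-o(1)$.

The same argument couples two independent real runs on one named graph with two independent ideal runs. Indeed, the initial edge of the second run avoids the vertices of the first
and their neighbors with probability $1-o(1)$, and one ideal run mentions a name from the other with probability $O(2^{-N})$.

Fix a type and a transcript. Let $\rho_N$ be the ideal probability of that transcript, and let $R_N$ be its real probability given the names. The two couplings give
$ER_N=\rho_N+o(1)$ and $ER_N^2=\rho_N^2+o(1)$. Hence $E(R_N-\rho_N)^2\to0$. The number of types and transcripts does not depend on $N$, so one choice of names serves for all of them.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:transfer}]
Take a simulator as in the definition of $Q(\eps,\delta,\zeta)$, and choose names by Lemma \ref{lem:ideal}. For the resulting instance there is a protocol which satisfies
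\eqref{imitate} and reaches $(\eps,\delta)$-agreement. Cut off all transcripts at a step where \eqref{agree} holds. This preserves \eqref{imitate} and the conclusion of Lemma \ref{lem:ideal},
and the number of transcripts stays bounded as $N\to\infty$.

Define the \emph{averaged protocol} on the template by letting each agent privately pick a uniform random vertex with his or her label, and then follow the given protocol with its name as signal.
Its factors in \eqref{rect} are $\bar u_\pi$ and $\bar v_\pi$. We show that it has the required properties for large $N$. By \eqref{mix},
\begin{equation}
\label{samelaw}
\mbox{the laws of $(I,J,Z,\Pi)$ for the given and averaged protocols differ by $o(1)$.}
\end{equation}

Discard the transcripts for which $u_\pi$ or $v_\pi$ vanishes identically. In the averaged protocol, Alice's opinion is the function $x(i,\pi)\in[0,1]$ defined by
\begin{equation}
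\label{xdef}
\sum_{j,z}\nu(i,j,z)\,(z-x(i,\pi))\,\bar v_\pi(j)=0,
\end{equation}
and Bob's is the analogous function $y(j,\pi)$. On the instance, let $\sigma_\pi(s)$ be the sign of $X-x(I,\Pi)$ when $S=s$ and $\Pi=\pi$.
By \eqref{coh}, \eqref{rect}, \eqref{mix} and \eqref{xdef}, in that order,
\begin{align*}
E|X-x(I,\Pi)|&=\sum_\pi E\big[(Z-x(I,\pi))\,\sigma_\pi(S)\,u_\pi(S)\,v_\pi(T)\big]\\
&=\sum_\pi\sum_{i,j,z}\nu(i,j,z)\,(z-x(i,\pi))\,\overline{\sigma_\pi u_\pi}(i)\,\bar v_\pi(j)+o(1)=o(1).
\end{align*}
Likewise $E|Y-y(J,\Pi)|=o(1)$. So \eqref{agree} gives
\[
P(|x(I,\Pi)-y(J,\Pi)|>2\eps)\le\delta+o(1)
\]
on the instance, and by \eqref{samelaw} the same is true on the template. This is the first assertion.

For the second, compare the transcript of the averaged protocol with that of an ideal run of the same type. If the type is drawn from $\nu$, the two joint laws of type and transcript
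are within $\zeta+o(1)$, by \eqref{samelaw}, \eqref{imitate} and Lemma \ref{lem:ideal}. This distance is the average over types of the distance between the conditional laws.
So by \eqref{half} it is at most $2\zeta+o(1)$ if the type is drawn from $\nu_0$.

Under $\nu_0$ the variables $I$, $J$ and $Z$ are independent. An explorer whose root has label $I$ can therefore carry out the whole ideal run in at most $Q$ steps.
She uses her own coins for $J$, $Z$, the names, and all parts of the forest which do not descend from her root. The same goes for an explorer whose root has label $J$.
So let $W$ be a $Q$-hidden function of $I$ or of $J$. For the averaged protocol and large $N$, the $P_0$-law of $(W,\Pi)$ is within
\[
\tfrac1{100}+2\zeta+o(1)<\tfrac1{64}
\]
of a product measure whose first factor is the law of $W$. The second factor is then within $1/64$ of the law of $\Pi$. Hence the law of $(W,\Pi)$ is within $1/32$ of the product of its marginals,
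and that is \eqref{silent}.
\end{proof}

\section{Open problems}
\label{sec:open}

\begin{openpb}
Find the power of $\eps$ which governs $\log Q(\eps,\eps,10^{-3})$ in \eqref{gap}.
\end{openpb}

When the probability of disagreement is held fixed, the gap between \eqref{upper} and \eqref{lowfix} is much wider. The chain of signs spends a constant factor of precision on each link,
so it cannot be made longer than a multiple of $\log(1/\eps)$. This leaves:

\begin{openpb}
Is $\log Q(\eps,\frac14,10^{-3})$ bounded by a power of $\log(1/\eps)$?
\end{openpb}

In our instances the signals are strongly dependent, even when their labels are independent. That prevents a sample drawn for one signal from being used again for another.
If $S$ and $T$ are independent, a single list of samples serves for all signals, and the argument of Section \ref{sec:hidden} does not apply.

\begin{openpb}
Do polynomially many calls suffice for instances with independent signals?
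\end{openpb}

Finally, our lower bounds treat the subroutines as black boxes, as Aaronson's model does.

\begin{openpb}
Under a standard complexity assumption, prove a superpolynomial lower bound on running time when the agents are given circuits for the subroutines.
\end{openpb}

\end{document}
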